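\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}
\def\C{{\mathbb C}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Bergman kernel and real-analytic boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge2$ we construct a bounded domain $\Omega\subset\C^n$ with smooth real-algebraic boundary such that, for all $w$ outside a proper analytic subset, $K_\Omega(\cdot,w)$ lies in no $L^p(\Omega)$ with $p>2$. This disproves the expected higher integrability of the Bergman kernel on real-analytic domains. For $n\ge3$ we also construct a bounded domain with smooth real-algebraic boundary on which $A^{p'}$ is not dense in $A^p$ for any $1\le p<p'\le\infty$.
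\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded domain with Bergman kernel $K_\Omega$, Bergman projection $P_\Omega$ and boundary distance $\delta$. Write $A^p(\Omega)={\mathcal O}(\Omega)\cap L^p(\Omega)$. The \emph{integrability index} $\beta(\Omega)$ is the supremum of those $p\ge2$ for which $K_\Omega(\cdot,w)\in L^p(\Omega)$ for every $w\in\Omega$. Chen \cite{Chen} proved that $\beta(\Omega)>2$ whenever $\Omega$ has positive hyperconvexity index. This includes all bounded pseudoconvex domains with Lipschitz boundary.

Without pseudoconvexity, the interest of this inequality comes from the mapping problem. Lempert \cite[Theorem 6.2]{Lempert} proved that a biholomorphic map from a bounded $C^2$ domain $\Omega$ onto a bounded real-analytic domain is H\"older continuous, provided that
\begin{equation}\label{eq:Q}
P_\Omega(C_0^\infty(\Omega))\subset L^p(\Omega)\quad\text{for some }p>2.
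\end{equation}
Barrett \cite{Barrett84} had shown that \eqref{eq:Q} can fail when the boundary is $C^\infty$. His obstruction is a pole along a complex line which touches the domain, and the exponent $2$ is approached by letting the order of contact tend to infinity. Real-analytic boundaries were therefore expected to behave better. The expectation that they always satisfy \eqref{eq:Q}, in the form of a locally uniform $L^p$ bound for the kernel, is stated in \cite{Chen} after Corollary 1.6.

We show that it is false. We say that $\Omega$ has \emph{smooth real-algebraic boundary} if it is a component of $\{\rho<0\}$ for a real polynomial $\rho$ with $d\rho\ne0$ on $\partial\Omega$.

\begin{theorem}\label{th:main}
For every $n\ge2$ there exist a bounded domain $\Omega\subset\C^n$ with smooth real-algebraic boundary and a function $G\in{\mathcal O}(\Omega)$, $G\not\equiv0$, such that
$$
\int_\Omega|K_\Omega(\cdot,w)|^2(1+|\log\delta|)^a=\infty
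$$
whenever $a>1$ and $G(w)\ne0$. In particular, $\beta(\Omega)=2$.
\end{theorem}

Recall that $K_\Omega(\cdot,w)$ is the projection of a radial test function centered at $w$. H\"older's inequality and the Sobolev embedding theorem thus give the following

\begin{corollary}
For this domain there is $\phi\in C_0^\infty(\Omega)$ such that $P_\Omega\phi$ belongs to no $L^p(\Omega)$ with $p>2$, and to no Sobolev space $W^s(\Omega)$ with $s>0$.
\end{corollary}

\begin{remark}
The range $n\ge2$ is optimal, since $K_\Omega(\cdot,w)$ is bounded on a smoothly bounded planar domain. By Chen's theorem no example can be pseudoconvex. Theorem \ref{th:main} concerns the hypothesis of Lempert's theorem, and does not produce an irregular biholomorphic map.
\end{remark}

A consequence of $\beta(\Omega)>2$ is that $A^p(\Omega)$ is dense in $A^2(\Omega)$ for some $p>2$ (compare \cite[\S4]{Chen}). A second construction shows that this weaker property can fail as well, and at all exponents simultaneously.

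\begin{theorem}\label{th:density}
For every $n\ge3$ there exists a bounded domain $\Omega\subset\C^n$ with smooth real-algebraic boundary such that $A^{p'}(\Omega)$ is not dense in $A^p(\Omega)$ for any $1\le p<p'\le\infty$.
\end{theorem}

\begin{problem}
Does Theorem \ref{th:density} hold for $n=2$?
\end{problem}

Degenerate $L^p$ behavior of the Bergman projection is also known for certain non-smooth domains (see \cite{Zeytuncu}, \cite{EM}, \cite{CEM}) and certain unbounded ones (see \cite{KMPS}, \cite{BGN}).

The domain in Theorem \ref{th:main} touches a singular curve $\{m=0\}$ along seven circles. A suitable negative power $g$ of $m$ just fails to be square integrable. Two branches of the curve are joined by Riemann surfaces which pass at distance about $u$ from one branch and $u^5$ from the other. Because of this change of scale, Cauchy's theorem makes the divergent parts of $\int h\bar g$ cancel for every holomorphic $h$ with slightly more than $L^2$ integrability. On the other hand, a kernel with that much integrability must reproduce $g$. These two facts are incompatible for generic poles.

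The idea of letting a domain touch a complex hypersurface along circles is Barrett's \cite{Barrett84}. The change of scale around a loop was suggested by the spiralling surfaces of Rubinstein--Wang \cite{RW}. For Theorem \ref{th:density} we use half-plane bundles over an elliptic curve, in the spirit of Ohsawa \cite{Ohsawa} and Barrett \cite{Barrett86}, to produce a dense set of exponents like that of the irrational Hartogs triangles of Edholm--McNeal \cite{EM}. The reduction by a circle action is used as in \cite{Barrett84} and \cite{Kiselman}.

\section{Algebraic domains with prescribed contact}

Both constructions rely on the following elementary fact. Rational functions are understood in the real coordinates.

\begin{lemma}\label{lm:approx}
Let $U\subset\C^n$ be a bounded open set and $Z\subset\partial U$ a compact set. Let $X\subset U$ be such that $\overline X=X\cup Z$ is connected. Let $\rho_*,Q$ be real rational functions without poles on $\overline U$ such that
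\begin{enumerate}
\item $Q>0$ on $\overline U\setminus Z$, while $Q=\rho_*=0$, $dQ=0$ and $d\rho_*\ne0$ on $Z$;
\item near $Z$, we have $\rho_*\le-Q$ on $X$ and $\rho_*\ge Q$ on $\partial U$.
\end{enumerate}
Then there exist a real polynomial $R$, with $|R|<1$ near $Z$, and a domain $\Omega$ with smooth real-algebraic boundary and defining function $\rho=\rho_*+QR$, such that
$$
X\subset\Omega,\qquad\overline\Omega\subset U\cup Z.
$$
If the data are invariant under a torus of unitary maps, $\Omega$ can be taken invariant.
\end{lemma}

\begin{proof}
There is a continuous function $R_0$ on $\overline U$, vanishing near $Z$, with $\rho_*/Q+R_0\le-1$ on $X$ and $\rho_*/Q+R_0\ge1$ on $\partial U\setminus Z$. Indeed, $0$ satisfies these conditions near $Z$, a suitable constant does so near any other point, and we use a partition of unity. By the theorems of Weierstrass and Sard there is a polynomial $R$ such that $|R-R_0|<1$ on $\overline U$ and $0$ is a regular value of $\rho_*/Q+R$ on $U$. In the invariant case we average $R_0$ and $R$ before adjusting the constant term of $R$.

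Now $\rho<0$ on $X$, $\rho>0$ on $\partial U\setminus Z$, and $d\rho\ne0$ at every zero of $\rho$ in $\overline U$. Near such a zero, $\{\rho<0\}$ is connected and misses $\partial U$. Since $\overline X$ is connected, $X$ lies in a single component $\Omega$ of $U\cap\{\rho<0\}$. This is the required domain. Multiplying $\rho$ by the square of its denominator gives a polynomial defining function.
\end{proof}

\section{Construction of the domain}

In $\C^2$ set
$$
m=(1+x)x^{10}-y^2,\qquad{\mathcal C}=\{m=0\}.
$$
The map $t\mapsto(t^2-1,\,t(t^2-1)^5)$ identifies $\C\setminus\{\pm1\}$ with ${\mathcal C}\setminus\{0\}$, and its inverse is $t=y/x^5$. Near the origin we use the coordinates
$$
\xi=x\,(2\sqrt{1+x})^{1/5},\qquad Y=y+x^5\sqrt{1+x},
$$
in which $m=Y(\xi^5-Y)$. The branches ${\mathcal C}^+=\{Y=\xi^5\}$ and ${\mathcal C}^-=\{Y=0\}$ correspond to $t$ near $1$ and $-1$ respectively. Let
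$$
E(t)=(t+1)(t-1)^{-5}e^{c_1t+c_2},
$$
with constants chosen so that $E\xi^5\to1$ as $t\to1$ and $E/\xi\to1$ as $t\to-1$ along ${\mathcal C}$. Fix a small $r>0$ such that, for $|x|\le5r$, $\xi$ is a coordinate and these two quantities are within $1/100$ of $1$ on the respective branches.

For small $\varepsilon>0$ consider the Stein open set $N=\{|m|<\varepsilon,\ |x+1|<17\}$, covered by
$$
N_A=N\cap\{|x|<4r\},\qquad N_B=N\cap\{|x|>r\}.
$$
The functions $t=y/x^5$ and $m$ are coordinates on $N_B$, so $E$ is defined there. The intersection $N_A\cap N_B$ has two components $O^\pm$, close to ${\mathcal C}^\pm$.

Fix $0<r_1<r_2<r_3<r_4<r$, $r_0=2r$ and $r_5=3r$. Our domain will touch ${\mathcal C}$ along the union $Z$ of the circles
\begin{gather*}
\gamma_j={\mathcal C}^-\cap\{|x|=r_j\}\quad(0\le j\le4),\qquad
\gamma_5={\mathcal C}^+\cap\{|x|=r_5\},\\
\gamma_6={\mathcal C}\cap\{|x+1|=16\}=\{|t|=4\}.
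\end{gather*}

We next introduce two families of compact bordered Riemann surfaces, depending on a small parameter $u>0$. The first lies in the smooth curves
\begin{equation}\label{eq:A}
mY^4=u^5,\qquad\text{that is,}\qquad\xi^5=Y+u^5Y^{-5}.
\end{equation}
The right side of the last equation has simple zeros, so these curves are connected. They are six-sheeted over the $\xi$-plane, with branch points tending to $0$ as $u\to0$. Put
\begin{equation}\label{eq:v}
v=\frac u{\xi Y},\qquad\text{so that}\qquad v^5=1-\frac Y{\xi^5},\quad m=u(\xi v)^4.
\end{equation}
Over $r_1/2\le|x|\le4r$ the curve consists of six graphs, which depend holomorphically on $u$. Five of them tend to ${\mathcal C}^-$. We number these by $j=0,\dots,4$ so that $v\to\omega^j$ on the $j$-th, where $\omega=e^{2\pi i/5}$. The graph numbered $5$ tends to ${\mathcal C}^+$. Let ${\mathcal A}_u$ be the compact surface obtained by cutting off the $j$-th graph at $|x|=r_j$, for each $j$. Denote its boundary circles by $a_0(u),\dots,a_5(u)$.

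The second surface ${\mathcal B}_u$ is the part of the curve
$$
m=uE(t)^4\quad\text{in }N_B
$$
bounded by three circles: $b_0(u)\subset O^-$ on which $|x|=r_0$, $b_5(u)\subset O^+$ on which $|x|=r_5$, and $b_6(u)$ on which $|x+1|=16$. It is a disc with two holes.

For a small $u_0>0$ define nine \emph{tubes}
$$
T_j^A=\bigcup_{0<u\le u_0}a_j(u),\qquad T_j^B=\bigcup_{0<u\le u_0}b_j(u).
$$
A tube with index $j$ ends at $\gamma_j$. Set
$$
X_A={\mathcal A}_{u_0}\cup\bigcup_jT^A_j,\qquad X_B={\mathcal B}_{u_0}\cup\bigcup_jT^B_j,\qquad X=X_A\cup X_B.
$$
Then $X\cap{\mathcal C}=\emptyset$, and $\overline X=X\cup Z$ is connected.

On $\gamma_j$ let $e_j=E$ for $j=0,5,6$, and $e_j=\omega^j\xi$ for $1\le j\le4$. Approximate $e_j^2$ by a polynomial $\mu_j$ in $x,y,\bar x,\bar y$, so that $\nu_j=\mu_j^2/|\mu_j|^2$ satisfies $|\arg(e_j^4\bar\nu_j)|<1/10$ on $\gamma_j$. By the equations above, $|\arg(m\bar\nu_j)|<1/2$ on each tube ending at $\gamma_j$, provided $u_0$ is small. For a small neighborhood $N_j$ of $\gamma_j$, put
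$$
W_j=N_j\cap\{m\ne0,\ |\arg(m\bar\nu_j)|<2\pi/3\}.
$$

\begin{lemma}\label{lm:psi}
Choose $u_0$, and then the $N_j$, sufficiently small. Let $U$ be the union of the $W_j$ and a sufficiently thin neighborhood of the compact set $X\setminus\bigcup N_j$. Then $U$ carries a holomorphic fourth root $m^{1/4}$ of $m$, and a holomorphic function $\psi$ such that
\begin{equation}\label{eq:psi}
\psi=\log\log(1/|m|)+O(1)\quad\text{near }Z.
\end{equation}
\end{lemma}

\begin{proof}
Using principal values, define holomorphic germs
$$
u=(mY^4)^{1/5},\quad\tau_A=-\log u\quad\text{along }X_A,\qquad
\tau_B=-\log(m/E^4)\quad\text{along }X_B.
$$
The formula for $\tau_B$ also makes sense on $W_0,W_5,W_6$ and along $X_A\cap N_B$. For $1\le j\le4$ we extend $\tau_A$ to $W_j$ by $u=m/(\xi v)^4$, where $v=\omega^j(1-Y/\xi^5)^{1/5}$.

In $O^-$ the set $X_A$ contains only points of the graphs numbered $0$. Hence, as germs along $X_A\cap N_B$,
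$$
\tau_B=5\tau_A+4\log(YE)\ \text{ in }O^+,\qquad
\tau_B=\tau_A+4\log\frac E{\xi v}\ \text{ in }O^-,
$$
where $v=(1-Y/\xi^5)^{1/5}$ in $O^-$. It follows that the fourth roots $e^{-5\tau_A/4}/Y$ and $e^{-\tau_B/4}E$ of $m$ agree there.

Write the two identities as $\tau_B=k\tau_A+c$, where $k=5$ on $O^+$, $k=1$ on $O^-$, and $c$ is holomorphic on all of $N_A\cap N_B$. Since $N$ is Stein, we can solve successively the additive Cousin problems
$$
\chi_A-\chi_B=\log k,\qquad e^{\chi_A}c_A-e^{\chi_B}c_B=e^{\chi_B}c,
$$
with $\chi_A,c_A\in{\mathcal O}(N_A)$ and $\chi_B,c_B\in{\mathcal O}(N_B)$. These functions do not depend on $u_0$, and $\tau_B+c_B=k(\tau_A+c_A)$. If $u_0$ and the $N_j$ are small, then $\tau_A+c_A$ and $\tau_B+c_B$ have positive real parts on the sets in question. The two expressions
$$
\chi_A+\log(\tau_A+c_A),\qquad\chi_B+\log(\tau_B+c_B)
$$
therefore agree along $X_A\cap N_B$. They define $\psi$, and \eqref{eq:psi} holds.

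Finally, take $N_j$ so small that $\overline N_j$ meets $X$ only in the tubes ending at $\gamma_j$. All our germs are then compatible, and they define single-valued functions on $U$.
\end{proof}

To prescribe the curvature of the boundary along $Z$, we use the form
\begin{equation}\label{eq:eta}
\eta=4\,d\log\frac{t+1}{16+t}-d\log\frac{t-1}{16-t}.
\end{equation}
Its only poles in $|t|<16$ are $-1$ and $1$, with residues $4$ and $-1$. Let $\theta=\arg x$ near $\gamma_0,\dots,\gamma_5$, and let $\theta=\arg(x+1)$, taken modulo $4\pi$, near $\gamma_6$. Define $\kappa_j$ by
\begin{equation}\label{eq:kappa}
\frac{dx}{10x}=i\kappa_j\,d\theta\ \text{ on }\gamma_j\quad(j\le5),\qquad
\eta=i\kappa_6\,d\theta\ \text{ on }\gamma_6.
\end{equation}
All the $\kappa_j$ are positive. Indeed, $\kappa_j=1/10$ for $j\le5$, and on $|t|=4$ we have
$$
\kappa_6=\frac{15}2\left(\frac4{|t+1|^2}-\frac1{|t-1|^2}\right)\ge\frac{15}2\left(\frac4{25}-\frac19\right)>0.
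$$

Let $d_j=|x|^2-r_j^2$ for $j\le5$, and $d_6=|x+1|^2-256$. Set
$$
\rho_j=-\Re(m\bar\nu_j)+\frac{d_j^2}{|y|^4\kappa_j^2},\qquad Q_j=|m|^2+d_j^2,\qquad Q=\prod_jQ_j^2.
$$
Write $\rho_j=P_j/D_j$ with real polynomials, $D_j\ne0$ on $\gamma_j$. With $\widehat Q_j=Q/Q_j^2$, define
$$
\rho_*=\sum_j\frac{P_jD_j\widehat Q_j}{D_j^2\widehat Q_j+Q_j^2}.
$$
Apart from $Z$, the zero set of $Q$ consists of six circles of ${\mathcal C}$, which we may assume disjoint from $\overline U$. Thus $\rho_*$ has no poles on $\overline U$, and $\rho_*=\rho_j+O(Q_j^2)$ near $\gamma_j$.

Near $\gamma_j$ we have $d_j=0$ and $-\Re(m\bar\nu_j)\le-|m|/2$ on $X$, while $-\Re(m\bar\nu_j)\ge|m|/2$ on $\partial U$. Lemma \ref{lm:approx} therefore applies. It gives a domain $\Omega'\subset\C^2$ with $X\subset\Omega'$ and $\overline{\Omega'}\subset U\cup Z$, whose defining function satisfies
\begin{equation}\label{eq:rho}
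\rho=\rho_j+O(|m|^4+d_j^4)\quad\text{near }\gamma_j.
\end{equation}
We define
$$
\Omega=\{(x,y,z')\in\Omega'\times\C^{n-2}:\rho(x,y)+|z'|^2<0\},\qquad g=(m^{1/4})^{-(2n+1)}.
$$
Then $\Omega$ is a bounded domain with smooth real-algebraic boundary. We identify $\Omega'$ with the slice $z'=0$. The functions $g$ and $\psi$ are holomorphic on $\Omega$ and bounded outside any neighborhood of $Z$.

\section{Non-integrability of the Bergman kernel}

We begin by describing $\Omega$ near a circle $\gamma=\gamma_j$, and drop the index $j$. Since $y\ne0$ on $\gamma$, the functions $(x,m,z')$ are local holomorphic coordinates. Let $\nu(\theta),\kappa(\theta),y(\theta)$ denote values on $\gamma$. Introduce $s>0$ and $\zeta=(\varphi,\sigma)$, where $\sigma=(\sigma_1,\sigma')\in{\mathbb R}\times\C^{n-2}$, by
$$
m=s\,\nu(\theta)e^{i\varphi},\qquad d_j=\sqrt s\,|y(\theta)|^2\kappa(\theta)\,\sigma_1,\qquad z'=\sqrt s\,\sigma'.
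$$
By \eqref{eq:rho}, $\sigma$ is bounded on $\Omega$ near $\gamma$, and for bounded $\sigma$
\begin{equation}\label{eq:model}
\rho+|z'|^2=-s\left(\cos\varphi-|\sigma|^2+O(\sqrt s)\right).
\end{equation}
The cross-sections of $\Omega$ at fixed $(\theta,s)$ thus approach the convex set
$$
D=\{(\varphi,\sigma):|\varphi|<\pi/2,\ |\sigma|^2<\cos\varphi\},
$$
and they have measure $|D|+O(\sqrt s)$. We have $dV=|2y|^{-2}dV(x)\,dV(m)\,dV(z')$ and $|g|^2=s^{-n-1/2}$. Consequently
\begin{equation}\label{eq:volume}
|g|^2\,dV=\frac{\kappa(\theta)}8\left(1+O(\sqrt s)\right)d\theta\,\frac{ds}s\,d\zeta.
\end{equation}
In particular $g\notin L^2(\Omega)$. For a small fixed $s_0$, let $\Omega_j$ be the part of $\Omega$ near $\gamma_j$ where $s<s_0$. Set
$$
H=\left\{h\in A^2(\Omega):\int_\Omega|hg|<\infty\right\}.
$$

\begin{lemma}\label{lm:reproduce}
If $K_\Omega(\cdot,w)\in H$, then $\int_\Omega g\,\overline{K_\Omega(\cdot,w)}=g(w)$.
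\end{lemma}

\begin{proof}
By \eqref{eq:psi} and \eqref{eq:volume}, $ge^{-\lambda\psi}\in A^2(\Omega)$ when $\Re\lambda>1/2$. For such $\lambda$,
$$
\int_\Omega ge^{-\lambda\psi}\,\overline{K_\Omega(\cdot,w)}=g(w)e^{-\lambda\psi(w)}.
$$
On $\Omega$ the function $\Re\psi$ is bounded below and $\Im\psi$ is bounded. By dominated convergence, both sides are continuous for $\Re\lambda\ge0$ and holomorphic for $\Re\lambda>0$. Hence the identity holds at $\lambda=0$.
\end{proof}

The main step is the following estimate, which holds although $g$ is not square integrable.

\begin{proposition}\label{prop:key}
There is a constant $C$ such that $\left|\int_\Omega h\bar g\right|\le C\|h\|_{L^2(\Omega)}$ for all $h\in H$.
\end{proposition}

The fibers of $\Omega\to\Omega'$ are balls centered at $0$. By the mean value property, replacing $h$ with $h(x,y,0)$ preserves $\int h\bar g$ and increases neither $\|h\|_{L^2}$ nor $\int|hg|$. So we assume from now on that $h\in H$ is independent of $z'$.

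We first compare volume integrals with integrals over tubes. The circles $a_j(u),b_j(u)$ are oriented by $d\theta$, and the tubes by $du\wedge d\theta$.

\begin{lemma}\label{lm:tube}
Let $T$ be a tube ending at $\gamma_j$. Let $\Theta$ be a holomorphic $2$-form, defined near $T$ and on the part of $\Omega'$ near $\gamma_j$. Suppose that near $\gamma_j$
$$
\Theta=\left(b+O(|m|^{1/5})\right)\frac{dm}m\wedge dx,
$$
where $b$ is holomorphic in a neighborhood of $\gamma_j$. Write the residue $b\,dx|_{\gamma_j}$ as $i\lambda(\theta)\,d\theta$. Then $\int_Th\Theta/g$ converges absolutely, and
$$
\left|\int_T\frac hg\,\Theta-\frac{8i}{|D|}\int_{\Omega_j}\frac{\lambda(\theta)}{\kappa_j(\theta)}\,h\bar g\right|\le C\|h\|_{L^2(\Omega)},
$$
with $C$ independent of $h$.
\end{lemma}

\begin{proof}
Contributions from a fixed compact subset of $\Omega$ are $O(\|h\|_{L^2})$, so we may replace $T$ by its end $\{s\le s_0\}$. On $T$, the function $m$ is $u$ or $u^5$ times a non-vanishing function of $(\theta,u)$ which is smooth up to $u=0$. Therefore $T$ is a graph
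$$
\zeta=\zeta_*(\theta,s)=(\varphi_*(\theta,s),0),
$$
where $|\varphi_*|\le\pi/4$ and $s\,\partial_s\varphi_*$ is bounded. In the coframe $d\theta,\,ds/s,\,d\zeta$ we have
\begin{equation}\label{eq:Theta}
\Theta=i\lambda(\theta)\left(\frac{ds}s+i\,d\varphi\right)\wedge d\theta+O(s^{1/5}).
\end{equation}

Put $\vartheta=(s/s_0)^{1/4}$. For $\zeta\in D$ let $T_\zeta$ be the graph of
$$
(1-\vartheta)\zeta+\vartheta\zeta_*(\theta,s),\qquad0<s\le s_0.
$$
By concavity, $\cos\varphi-|\sigma|^2\ge\vartheta/\sqrt2$ on $T_\zeta$ and on the segments joining $T_\zeta$ to $T$ at fixed $(\theta,s)$. By \eqref{eq:model}, all these segments lie in $\Omega$ if $s_0$ is small. We claim that
\begin{equation}\label{eq:Stokes}
\int_T\frac hg\,\Theta=\int_{T_\zeta}\frac hg\,\Theta,\qquad\zeta\in D.
\end{equation}

Let $D_0\subset D$ be compact. For small $s$, each point $(\theta,s,\zeta)$ with $\zeta\in D_0$ is the center of a polydisc in $\Omega_j\cap\{s/2<|m|<2s\}$ with radii comparable to $s$ in $m$ and to $\sqrt s$ in $x,z'$. This polydisc has volume comparable to $s^{n+1}$, and $\theta$ varies on it by $O(\sqrt s)$. Applying the mean value inequality and integrating in $\theta$, we obtain
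$$
M(s):=\int\sup_{\zeta\in D_0}\left|\frac hg\right|(\theta,s,\zeta)\,d\theta\le C_{D_0}\int_{\Omega_j\cap\{s/2<|m|<2s\}}|hg|.
$$
Hence $M(s)\to0$ and $\int_0M(s)\,ds/s<\infty$, so both integrals in \eqref{eq:Stokes} converge absolutely. The form $h\Theta/g$ is closed, because it is pulled back from a holomorphic $2$-form in $\C^2$. The surfaces $T$ and $T_\zeta$ have the same boundary at $s=s_0$. By Stokes' theorem and \eqref{eq:Theta}, their integrals over $\{s\ge s'\}$ differ by $O(M(s'))$, for a suitable $D_0$. This proves \eqref{eq:Stokes}.

Now average \eqref{eq:Stokes} over $\zeta\in D$. The parts of the $T_\zeta$ with $s\ge s_0/16$ lie in a fixed compact subset of $\Omega$. On the remaining parts $s\,\partial_s\varphi=O(s^{1/4})$, so that, uniformly in $\zeta$,
$$
\Theta|_{T_\zeta}=\left(i\lambda+O(s^{1/5})\right)\frac{ds}s\wedge d\theta.
$$
For fixed $(\theta,s)$, the substitution $\zeta\mapsto(1-\vartheta)\zeta+\vartheta\zeta_*$ has Jacobian $1+O(s^{1/4})$. It maps $D$ onto the cross-section of $\Omega$ with a set of measure $O(s^{1/4})$ removed. By \eqref{eq:volume}, the average of these parts equals
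$$
\frac{8i}{|D|}\int_{\Omega_j}\left(\frac\lambda{\kappa_j}+{\mathcal E}\right)h\bar g.
$$
Here ${\mathcal E}$ is bounded, is independent of $h$, and is $O(s^{1/5})$ outside a set of measure $O(s^{1/4})$ in each cross-section. Using \eqref{eq:volume} again, we get
$$
\int_{\Omega_j}|{\mathcal E}g|^2\le C\int_0^{s_0}s^{1/4}\,\frac{ds}s<\infty.
$$
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We derive one relation among tube integrals from each family of surfaces. Consider the forms
$$
\eta_j=\eta+\frac{dx}{10x}\quad(j=0,5),\qquad\eta_j=\frac{dx}{10x}\quad(1\le j\le4),
$$
where $\eta_5$ is regarded as a form on ${\mathcal C}^+$ and the others as forms on ${\mathcal C}^-$. Write
$$
\eta_5=f_5(\xi)\frac{d\xi}\xi,\qquad\eta_j=-f_j(\xi)\frac{d\xi}\xi\quad(0\le j\le4).
$$
The $f_j$ are holomorphic for $|x|<4r$. Put $\hat f_k=\frac15\sum_{j=0}^4\omega^{-jk}f_j$. From the residues of \eqref{eq:eta} we find
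\begin{equation}\label{eq:balance}
\hat f_0(0)=-\frac15\left(4+\frac5{10}\right)=-1+\frac1{10}=f_5(0).
\end{equation}
Define
$$
f=f_5+\sum_{k=1}^4\hat f_kv^k+(\hat f_0-f_5)v^5.
$$
On ${\mathcal A}_u$ the only poles of $v$ are simple poles at the points where $\xi=0$. By \eqref{eq:balance}, $f$ has poles of order at most $4$ there. By \eqref{eq:A}, $dY$ vanishes to order $4$ at these points. Thus $f\,dY/Y$ is a holomorphic $1$-form on ${\mathcal A}_u$.

All the circles $a_j(u)$ with $0<u\le u_0$ lie in $\Omega'$. Hence
$$
I(u)=\sum_{j=0}^5\int_{a_j(u)}\frac hg\,f\,\frac{dY}Y
$$
is a real-analytic function on $(0,u_0]$. For $u$ close to $u_0$ the whole surface ${\mathcal A}_u$ lies in $\Omega'$, and $I(u)=0$ by Cauchy's theorem. So $I\equiv0$. Integrating against $du/u$ gives
\begin{equation}\label{eq:relA}
\sum_{j=0}^5\int_{T_j^A}\frac hg\,\Theta_A=0,\qquad\Theta_A=f\,\frac{du}u\wedge\frac{dY}Y.
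\end{equation}
From $u^5=mY^4$ and $m=Y(\xi^5-Y)$ we compute
$$
\Theta_A=\frac{f\xi^4}m\,d\xi\wedge dY=\frac{f\xi^4}{2Y-\xi^5}\,\frac{dm}m\wedge d\xi.
$$
Near $\gamma_5$ we have $v=O(|m|^{1/5})$, so $f=f_5+O(|m|^{1/5})$. Near $\gamma_j$, $j\le4$, we have $v=\omega^j+O(|m|)$, so $f=f_j+O(|m|)$. Thus Lemma \ref{lm:tube} applies to $\Theta_A$, with residue $\eta_j$ on $\gamma_j$. In particular the integrals in \eqref{eq:relA} converge absolutely.

The same argument for the holomorphic form $\eta$ on ${\mathcal B}_u$, now with $u=m/E^4$, gives
\begin{equation}\label{eq:relB}
\left(\int_{T_6^B}-\int_{T_0^B}-\int_{T_5^B}\right)\frac hg\,\Theta_B=0,\qquad
\Theta_B=\frac{du}u\wedge\eta=\frac{dm}m\wedge\eta.
\end{equation}
The residue of $\Theta_B$ is $\eta$.

Add \eqref{eq:relA} and \eqref{eq:relB}. The signed sum of the residues is $dx/(10x)$ on each of $\gamma_0,\dots,\gamma_5$, and it is $\eta$ on $\gamma_6$. By \eqref{eq:kappa}, it equals $i\kappa_j\,d\theta$ on every circle. Lemma \ref{lm:tube} now yields
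$$
\left|\sum_{j=0}^6\int_{\Omega_j}h\bar g\right|\le C\|h\|_{L^2(\Omega)}.
$$
Since $g$ is bounded on $\Omega\setminus\bigcup\Omega_j$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:key} and the Riesz representation theorem, there is $g_0\in A^2(\Omega)$ with $\int h\bar g=\int h\bar g_0$ for all $h\in H$. Put $G=g-g_0$. Then $G\not\equiv0$, because $g\notin L^2(\Omega)$. If $K_\Omega(\cdot,w)\in H$, then Lemma \ref{lm:reproduce} gives
$$
G(w)=\int_\Omega G\,\overline{K_\Omega(\cdot,w)}=0.
$$
Thus $\int_\Omega|K_\Omega(\cdot,w)g|=\infty$ whenever $G(w)\ne0$.

Since $\Omega$ does not meet $\{m=0\}$, we have $\delta\le Cs$ on each $\Omega_j$. By \eqref{eq:volume},
$$
\int_\Omega|g|^2(1+|\log\delta|)^{-a}<\infty\qquad(a>1).
$$
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Non-density of Bergman spaces}

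This section is devoted to Theorem \ref{th:density}. Its notation is independent of \S\S3--4.

Let $\ell=-L+i/2$ with $L$ large, and $q=e^\ell$. For $\epsilon=0,1$ the function
$$
\theta_\epsilon(w)=\sum_{k\equiv\epsilon\ (2)}e^{\ell k(k-1)/4}w^k,\qquad w\in\C^*,
$$
satisfies $\theta_\epsilon(qw)=e^{-\ell/2}w^{-2}\theta_\epsilon(w)$, so it has two zeros modulo $q^{\mathbb Z}$. The quotient $\wp=\theta_1/\theta_0$ tends to $w$ locally uniformly as $L\to\infty$. It is therefore a map of degree two from the elliptic curve $\C^*/q^{\mathbb Z}$ onto ${\mathbb P}^1$, with four branch values $e_1,\dots,e_4$. Fix $L$ so that
\begin{enumerate}
\item $\wp$ has an inverse branch $w(t)$ on $1/2<|t|<2$ with $|\log(w(t)/t)|<1/10$;
\item $\Re(2\pi i/\ell)=\pi/(L^2+1/4)$ is irrational.
\end{enumerate}
Let $\Gamma=\{w(t):|t|=1\}$, and let ${\mathcal R}$ be the closed annulus between $\Gamma$ and $q^{-1}\Gamma$. It contains one ramification point $w_\iota$ over each $e_\iota$. Set
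$$
M=(\C^*\times\C)/\big((w,\tau)\sim(qw,\tau+\ell)\big),\qquad\Pi(w,\tau)=(\wp(w),e^\tau/w).
$$
Over $B=({\mathbb P}^1\setminus\{e_1,\dots,e_4\})\times\C^*$, the map $\Pi:M'=\Pi^{-1}(B)\to B$ is a covering.

Write points of $\C^n$ as $(x,z,z')\in\C^2\times\C\times\C^{n-3}$, with $x=(x_0,x_1)$. Put $\varpi(x,z,z')=([x],z)$ and $t=x_1/x_0$. We call $|x|^2$ the \emph{height}. Below, invariance refers to the torus action $(e^{i\phi_1}x,z,e^{i\phi_2}z')$.

We use $33$ coordinate systems $(a,b)$, each defined near a circle $\{a=0,\ |b|=1\}$ in ${\mathbb P}^1\times\C$. Each comes with a section of $\Pi$ over $\{\Re a>0\}$ near that circle, and with a positive integer $h_j$. The $h_j$ are distinct.

For $j=0$ take $a=zt$ and $b=t$, with the section $w=w(t)$, $\tau=\log a+\log(w(t)/t)$. Put
$$
g_0=zx_1\bar x_0,\qquad Q_0=|z|^2+(|x_0|^2-|x_1|^2)^2+(|x|^2-h_0)^2+|z'|^2.
$$

The indices $1\le j\le32$ correspond to pairs $(\iota,k)$ with $1\le\iota\le4$ and $0\le k\le7$. Choose unitary coordinates $(l,l')$ on $\C^2$ such that $l$ vanishes at $e_\iota$. Then $\xi=\sqrt{l/l'}$ is a coordinate on the elliptic curve at $w_\iota$. Take $a=i^{-k}l/l'$ and $b=2w_\iota z-3$. The section is given by $|\arg\xi-k\pi/4|<\pi/4$ and the principal value $\tau=\log(wz)$. Put
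$$
g_j=i^{-k}l\,\overline{l'},\qquad Q_j=|l|^2+(|b|^2-1)^2+(|x|^2-h_j)^2+|z'|^2.
$$
Notice that $(\xi,b)=(0,-1)$ is the point $(w_\iota,0)$ of $M$.

Let $Z_j=\{Q_j=0\}$ and $Z=\bigcup Z_j$. Near $Z_j$, $g_j$ is a positive smooth multiple of $a$, and
$$
Q_j\asymp|a|^2+(|b|-1)^2+(|x|^2-h_j)^2+|z'|^2.
$$
Let $N_j$ be a small neighborhood of $Z_j$, defined by bounding these four terms, and let $U_j=N_j\cap\{\Re a>0\}$. Choose $C_0$ with $C_0\ge2+\sum_{j'\ne j}|g_{j'}|/Q_{j'}$ on every $N_j$, and set
$$
Q=\prod_{j=0}^{32}Q_j,\qquad\rho_*=Q\left(C_0-\sum_{j=0}^{32}\frac{\Re g_j}{Q_j}\right).
$$
Then $\rho_*\ge Q$ on $N_j\setminus U_j$. Define
\begin{align*}
V_j&=\{0<|a|<\varepsilon,\ |\arg a|<\pi/3,\ (|b|-1)^2<\varepsilon|a|\},\\
X_j&=\varpi^{-1}(V_j)\cap\{(|x|^2-h_j)^2+|z'|^2<\varepsilon|a|\}.
\end{align*}
On $X_j$ we have $Q_j\le C\varepsilon\Re g_j$. Fix $\varepsilon$ so small that $\overline X_j\setminus Z_j\subset U_j$ and $\rho_*\le-Q$ on $\overline X_j$. Let $\widetilde V_j\subset M'$ be the image of $V_j$ under its section.

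For each $\iota$, the eight corresponding sets $\widetilde V_j$ form a Reinhardt domain
$$
{\mathcal V}_\iota=\{(\xi,b):0<|\xi|^2<\varepsilon,\ (|b|-1)^2<\varepsilon|\xi|^2\}.
$$
A Laurent series on ${\mathcal V}_\iota$ without negative powers of $\xi$ converges on a fixed bidisc ${\mathcal P}_\iota=\{|w-w_\iota|<\varepsilon_1,\ |\tau|<\varepsilon_1\}$, where $\varepsilon_1$ is small. Choose $0<\varepsilon_2<\varepsilon_1$ so that each ${\mathcal P}_\iota\cap\{|w-w_\iota|>\varepsilon_2\}$ meets ${\mathcal V}_\iota$. Put
$$
\Sigma=\{\tau:\Re\tau<1,\ |\Im\tau|<\pi/6\}.
$$
The part of $\Gamma\times\Sigma$ where $\Re\tau$ is very negative lies in $\widetilde V_0$. Choose a connected compact set $M_0\subset M'$ which meets all the $\widetilde V_j$, and contains the rest of $\Gamma\times\Sigma$ as well as
$$
\{(w,\tau):w\in{\mathcal R},\ |w-w_\iota|\ge\varepsilon_2\text{ for all }\iota,\ |\tau|\le\varepsilon_1\}.
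$$

\begin{lemma}\label{lm:realize}
There exist a bounded invariant domain $\Omega\supset\bigcup_{j\le32}X_j$ with smooth real-algebraic boundary, and an open set $V\subset M'$ containing $M_0$ and the $\widetilde V_j$, with the following properties.
\begin{enumerate}
\item Near $Z_j$ we have $Q_j<\Re g_j$ on $\Omega$.
\item On a neighborhood of $\overline\Omega\setminus Z$, the map $\varpi$ has an invariant holomorphic lift $\Phi$ to $M'$. It is given by the chosen sections on $X_j$ and near $Z_j$.
\item For every invariant $f\in{\mathcal O}(\Omega)$ there is $F\in{\mathcal O}(V)$, depending linearly and continuously on $f$, such that $f=F\circ\Phi$ on each $X_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $M_0$ by finitely many further sets $\widetilde V_j$, $j>32$, each of which meets $M_0$ and is mapped by $\Pi$ biholomorphically onto a small coordinate ball $V_j\subset\subset B$. Let $V$ be the union of all the $\widetilde V_j$. Give the new sets new distinct positive integer heights $h_j$, and put
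$$
X_j=\varpi^{-1}(V_j)\cap\{(|x|^2-h_j)^2+|z'|^2<1/16\}.
$$
Let $U_j$ be a slightly larger set of the same form. We may assume that, for every $j$, the height is within $1/3$ of $h_j$ on $U_j$. The $U_j$ are then disjoint, and the sections define $\Phi$ on each of them.

Each intersection $\widetilde V_j\cap\widetilde V_{j'}$ has finitely many components, since it projects homeomorphically onto a union of components of the semialgebraic set $V_j\cap V_{j'}$. Choose a point in each component, and let $y_0$ be its projection. Join $y_0$ by a simple path $c\subset B$ to a point $y_1$ outside the closures of all the $\varpi(U_k)$. These paths can be chosen pairwise disjoint.

In the space of pairs $(\varpi,\text{height})$, form the following arc. Start at $(y_0,h_j)$ and rise to height $h_j+1/2$. Follow $c$ to $y_1$, and move vertically to height $h_{j'}+1/2$. Return along $c$, and descend to $(y_0,h_{j'})$. The preimage of this arc in $\{z'=0\}$ is an invariant cylinder, which meets no $U_k$ other than $U_j$ and $U_{j'}$. Lifting $c$ from the chosen point extends $\Phi$ along the cylinder, compatibly at both ends.

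Let $X$ be the union of the cylinders and the sets $\overline X_j\setminus Z$. It is connected, because $V$ is. Let $U$ be the union of the $U_j$ and thin invariant neighborhoods of the cylinders. Lemma \ref{lm:approx} gives a domain satisfying (2). Property (1) follows from $|R|<1$ and the choice of $C_0$.

An invariant holomorphic function is a function of $\varpi$ on each $X_j$, and locally a function of $\varpi$ near the cylinders. It thus defines functions $F_j\in{\mathcal O}(\widetilde V_j)$. Along a cylinder, its germ is continued along $c$ and then back along the same path. Hence $F_j=F_{j'}$ near the chosen point, and so on the whole component. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:density}]
Let $\Omega$ be the domain of Lemma \ref{lm:realize}. We may assume $p'<\infty$. Let $\Delta(x)$ be a product of four linear forms vanishing at $e_1,\dots,e_4$. Our elliptic curve is the Riemann surface of $\sqrt\Delta$, so $\Phi$ determines a holomorphic square root $S$ of $\Delta$ on $\Omega$. Let $k$ be the largest integer with $kp<2n$. Then $(k+1)p'>2n$.

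Since $\Re(2\pi i/\ell)$ is irrational, there are integers $\mu,\nu$ such that $s=-\mu+2\pi i\nu/\ell$ satisfies
$$
-n/p<\Re s<-n/p'.
$$
The function $e^{s\tau}w^\mu$ is well defined on $M$. Put
$$
f_0=S^{-k}\,(e^{s\tau}w^\mu)\circ\Phi.
$$
It is bounded away from $Z$. It is $O(|a|^{\Re s})$ near $Z_0$, and $O(|a|^{-k/2})$ near the other $Z_j$. By Lemma \ref{lm:realize}(1), the part of $\Omega$ near $Z_j$ where $|a|<\varrho$ has volume $O(\varrho^n)$. Hence $f_0\in A^p(\Omega)$.

For $f\in{\mathcal O}(\Omega)$, let $F\in{\mathcal O}(V)$ correspond to the average of $S^kf$ over the torus. Define
$$
r(\tau)=\frac1{2\pi i}\int_\Gamma F(w,\tau)\,\frac{dw}{w^{\mu+1}}\quad(\tau\in\Sigma),\qquad
\Lambda(f)=\frac1\ell\int_0^\ell e^{-s\tau}r(\tau)\,d\tau.
$$
Then $\Lambda$ is a continuous linear functional on $A^p(\Omega)$, and $\Lambda(f_0)=1$. It remains to show that $\Lambda(f)=0$ for $f\in A^{p'}(\Omega)$. For such $f$, the invariance of $|S|$ gives $S^{-k}F\circ\Phi\in L^{p'}(X_j)$ for all $j$.

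First we show that $F$ extends across the ramification points. Expand $F$ in a Laurent series in $(\xi,b)$ on ${\mathcal V}_\iota$. Integration over the fibers of the $X_j$ shows that $|\xi^{-k}F|^{p'}$ is integrable against $|a|^{n-5/2}dV(a)\,dV(b)$ on the eight sheets. This measure is invariant under rotations of $\xi$ and $b$, so each term of the series has the same integrability. A non-zero term of degree $d$ in $\xi$ therefore satisfies
$$
\int_{|a|<\varepsilon}|a|^{(d-k)p'/2+n-2}\,dV(a)<\infty.
$$
Thus $d>k-2n/p'>-1$. The series consequently converges on ${\mathcal P}_\iota$. By the identity theorem it agrees with $F$ on ${\mathcal P}_\iota\cap\{|w-w_\iota|>\varepsilon_2\}$.

For $|\tau|<\varepsilon_1$ we may now apply Cauchy's theorem on ${\mathcal R}$. Since $F(w/q,\tau)=F(w,\tau+\ell)$, we get
$$
r(\tau)=q^\mu r(\tau+\ell).
$$
By analytic continuation this holds for all real $\tau\le0$. It says that $e^{-s\tau}r(\tau)$ has period $\ell$. Hence
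\begin{equation}\label{eq:period}
\Lambda(f)=\frac1\ell\int_{-T}^{-T+\ell}e^{-s\tau}r(\tau)\,d\tau\qquad\text{for all }T\ge0.
\end{equation}

Finally we use $X_0$, where $|a|\asymp e^{\Re\tau}$ and $|S|\asymp1$. For very negative $\Re\tau$, the contour $\Gamma$ defining $r(\tau)$ can be moved to any curve $\{w(t):|t|=\varrho\}$ with $|\varrho-1|<ce^{\Re\tau/2}$. Apply H\"older's inequality on these curves, and integrate over $\varrho$, over $\tau$ and over the fibers of $X_0$. For large $T_0$ we obtain
$$
\int_{\Sigma\cap\{\Re\tau<-T_0\}}|r(\tau)|^{p'}e^{n\Re\tau}\,dV(\tau)\le C\int_{X_0}|F\circ\Phi|^{p'}<\infty.
$$
By the mean value inequality, $|r(\tau)|\le Ce^{-n\Re\tau/p'}$ as $\Re\tau\to-\infty$ with $0\le\Im\tau\le1/2$. It follows from \eqref{eq:period} that
$$
|\Lambda(f)|\le Ce^{(\Re s+n/p')T}\longrightarrow0\qquad(T\to\infty).
$$
So $\Lambda$ vanishes on $A^{p'}(\Omega)$, and $f_0$ is not in its closure.
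\end{proof}

\end{document}
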